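\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cmin}{\underline c}
\DeclareMathOperator{\sgn}{sgn}

\title{Majority-Quorum Rules with Endogenous Participation:\\ The Speed--Accuracy Frontier over All Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to universal constant factors, how quickly and how accurately an electorate of uncertain size can decide a binary question when voters have private participation costs and choose whether and when to vote. In every equilibrium of every unsubsidized mechanism, the expected voting costs of the whole electorate add up to at most half of one voter's stake. This budget yields a speed--accuracy frontier that no mechanism can cross. A sealed dynamic majority-quorum rule attains the frontier in every equilibrium, for every cost distribution and every expected population size. Its only parameter is the deadline. With a common cost $c$ and a large electorate, it lowers the welfare loss per voter from order $c$, the best possible under simultaneous voting, to order $c^2$. Secrecy is needed for this gain: without transfers, if ballots are cast one at a time in public, the loss is at least of order $c/\log^2(1/c)$.
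\end{abstract}

\section{Introduction}

A rule that closes a vote early affects who is willing to vote. A member of an online community who is asked to review a spending proposal must decide whether her ballot is worth the effort. If the result looks settled, she ignores the request. If it does not, she may still wait and let others do the work. The votes on which a stopping rule bases its inference are therefore produced by the rule itself, and a test that is optimal for a given stream of votes may fail to generate that stream.

Bhatt, Gehrlein and Valkanova (2026) solve the stopping problem when the stream is exogenous. Their optimal policy is a \emph{dynamic majority-quorum rule}, which stops when the lead passes a threshold depending on turnout and time. They leave open what happens when participation is costly and timing is strategic, and whether the two sides will then turn out symmetrically. They also ask how to schedule random cohorts of voters and whether to disclose the running tally. Behind these questions lies a broader one. Once voters respond to the rule, is there any reason to use a majority-quorum rule rather than some quite different institution?

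We study this question in a model with three features. Neither the size of the electorate nor its division is known. Voting costs are private and drawn from an arbitrary distribution. A voter who stays silent cannot be told apart from one who does not exist. The planner may use any dynamic procedure, including private messages, random choices, deliberate mistakes and transfers among participants, but may not compel or subsidize participation.

Our first result is an identity. In every mechanism, the voters' individual gains from participating and the normalized welfare loss add up to exactly one half, measured in units of one voter's stake (Theorem~\ref{thm:budget}). The paradox of voting is thus a property of all mechanisms. Design can only determine how a fixed budget of incentives is spent. Combined with the statistical cost of resolving a narrow margin, the identity bounds the speed and accuracy of every mechanism (Theorem~\ref{thm:lower}).

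Our main result is that one simple rule meets this bound (Theorem~\ref{thm:rule} and Corollary~\ref{cor:main}). The planner privately invites random cohorts of doubling size. With $j$ cohorts left, and a tally of $s_+$ ayes and $s_-$ nays, the vote closes if
\[
\bigl|\sqrt{s_+}-\sqrt{s_-}\bigr|\ \ge\ 3\sqrt j .
\]
For any equilibrium of any mechanism, there is a deadline at which \emph{every} equilibrium of this rule matches its error probability, its normalized loss and its delay, each up to a universal constant factor. The rule works because it rarely runs for long. An invitation is therefore evidence that the race is close, and the incentive budget is spent in the states where votes are informative. Equal participation by the two sides is derived rather than assumed.

Finally, we ask what has to be kept secret. Publishing ballots as they are cast forfeits the advantage over simultaneous voting, up to logarithmic factors, when voters have a common cost and there are no transfers (Theorem~\ref{thm:open}). Publishing only the elapsed time costs at most logarithmic factors (Proposition~\ref{prop:dates}).

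Section~\ref{sec:lit} discusses earlier work and Section~\ref{sec:model} sets up the model. Section~\ref{sec:main} derives the frontier and the rule that attains it. Section~\ref{sec:ext} treats disclosure and other priors, and Section~\ref{sec:end} discusses limitations. Proofs are in the Appendix.

\section{Related Literature}\label{sec:lit}

We draw on work on costly voting, on the design of voting procedures, and on sequential analysis.

The theory of costly voting mostly studies turnout under a fixed rule (Ledyard, 1984; Palfrey and Rosenthal, 1985; B\"orgers, 2004). We use the population uncertainty of Myerson (1998). Under aggregate uncertainty about preferences, the chance of being pivotal in a majority vote is inversely proportional to turnout (Good and Mayer, 1975; Myatt, 2015). For a fixed electorate, a nonconstant monotone rule and a uniform prior, pivot probabilities are Shapley--Shubik indices and sum to one (Straffin, 1977). Al-Najjar and Smorodinsky (2000) bound the number of influential players in general mechanisms. Theorem~\ref{thm:budget} is a counterpart of Straffin's observation that allows abstention and dynamics and needs no monotonicity.

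On the design side, Gr\"uner and Tr\"oger (2019) characterize the optimal one-round rule. The closest work is Bognar, B\"orgers and Meyer-ter-Vehn (2015). For a known electorate with equally likely binary types, they show that a sequential procedure with a declining supermajority is first best and incentive compatible. They also give examples in which incentive compatibility fails once types are not equally likely. Hiding a voter's position and the earlier reports is an idea we take from Gershkov and Szentes (2009), who study costly information acquisition under common interests. Random cohorts appear in Gersbach, Mamageishvili and Tejada (2021), whose first round is subsidized or compulsory, and in Ghalme and Meir (2024). Yaish, Abramova and B\"ohme (2024) analyze strategic timing in a two-period election with a public tally. We know of no earlier determination of the best performance over all dynamic mechanisms when costs are private and the division of opinion is unknown.

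In sequential analysis, boundaries of order $\sqrt{\log(1/t)}$ for a standardized statistic are classical for testing the sign of an unknown drift (Chernoff, 1961; Lai, 1988). The shape of our rule comes from there, as does the fact that the expected sample size can be of the order of the square root of the maximal one. What we add is that the observations are supplied in equilibrium, and that no other way of eliciting them does better in order of magnitude. To treat arbitrary mechanisms we use stopping sets of Poisson processes (Zuyev, 1999; Last, Peccati and Yogeshwaran, 2021).

\section{Model}\label{sec:model}

A planner chooses an alternative $f\in\{+1,-1\}$. A voter with preference $\sigma\in\{+1,-1\}$ receives one if $f=\sigma$ and zero otherwise. She also pays her cost $c>0$ if she participates.

\subsection{The Electorate}

Fix a scale $\theta\ge1$ and a distribution function $H$ on $(0,\infty)$, which may have atoms. The strengths $\xi_+,\xi_-$ of the two sides are unobserved independent exponential variables with mean one. Given $\xi=(\xi_+,\xi_-)$, the electorate $\omega$ is a Poisson process of types $z=(\sigma,c,t,u)$ with intensity $\theta\xi_\sigma\,\nu(dz)$, where $\nu$ equals $H(dc)\,dt\,du$ on each side. Here $t\in(0,1]$ is the date at which the planner's canvass reaches the voter, and $u\in[0,1]$ is a private randomization device.

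The numbers $N_+,N_-$ of supporters and opponents are then independent geometric variables with mean $\theta$. Given their sum $N$, the number of supporters is uniform on $\{0,\dots,N\}$, which is the prior of Bhatt et al.\ (2026). We write $\Delta=\xi_+-\xi_-$ for the underlying margin, and $P_\xi,\E_\xi$ for probabilities and expectations given $\xi$.

\subsection{Mechanisms and Equilibrium}

In a mechanism the planner, who has a private random seed $\zeta$, exchanges messages with the voters already reached, closes the vote at a date $\tau$, and chooses $f$. A voter knows $(\sigma,c,u)$ and whatever the mechanism tells her, which may include the time elapsed. The mechanism may let her wait and speak repeatedly. She pays $c$ the first time she speaks, and she is always free to remain silent. Transfers are allowed if they involve only participants and cause no expected deficit.

We use Bayesian equilibrium under population uncertainty. Strategies depend only on what a voter knows, and a voter of side $\sigma$ weights the prior by $\xi_\sigma$ because her own existence is informative.

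Fix an equilibrium and suppress $\zeta$ from the notation. Let $A(\omega)$ be the set of types whose strategy would call for speaking at some point along the play generated by $\omega$. The participants are $\omega\cap A(\omega)$. The measurable maps $A,f,\tau$ have three properties.
\begin{enumerate}
\item[(M1)] If $\omega'\cap A(\omega)=\omega\cap A(\omega)$, then $A,f,\tau$ take the same values at $\omega'$ and $\omega$.
\item[(M2)] Every type in $A$ has $t\le\tau$.
\item[(M3)] The expected total cost of participation is at most
\[
\cG:=\E\sum_{z\in\omega}\bigl(\one\{f(\omega)=\sigma(z)\}-\one\{f(\omega\setminus z)=\sigma(z)\}\bigr).
\]
\end{enumerate}
Property (M1) says that silent voters leave no trace, and (M2) that a voter must be reached before she can act. Property (M3) adds up the voters' incentives not to stay silent, using the absence of a deficit. Theorems~\ref{thm:budget} and~\ref{thm:lower} use nothing else about the mechanism.

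A mechanism is \emph{simultaneous} if $A$ and $\tau$ depend only on $\zeta$. This covers any quorum or supermajority rule applied to a one-round vote, whether of the whole electorate or of a random sample.

\subsection{Inference and Performance}

Let $s_\sigma$ be the number of participants from side $\sigma$. Let the \emph{exposure} $a_\sigma$ be the $\nu$-measure of the types of that side in $A$. We call $(\zeta,\omega\cap A)$ the \emph{record}. It determines $A$, $f$ and $\tau$, and its likelihood has the form familiar from the theory of stopping sets.

\begin{lemma}\label{lem:lik}
The likelihood of the record is proportional to $\prod_\sigma \xi_\sigma^{s_\sigma}e^{-\theta\xi_\sigma a_\sigma}$. Given the record, the $\xi_\sigma$ are therefore independent Gamma variables with shapes $1+s_\sigma$ and rates $1+\theta a_\sigma$. Moreover, for every function $\psi\ge0$ of the type,
\[
\E_\xi\sum_{z\in\omega\cap A}\psi(z)=\E_\xi\int_A\psi(z)\,\theta\xi_{\sigma(z)}\,\nu(dz).
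\]
\end{lemma}
\begin{proof}See Appendix~\ref{app:lik}.\end{proof}

We evaluate an equilibrium by its error probability, its normalized loss and its delay:
\[
\cE=P(f\Delta<0),\qquad \cL=\E\bigl[|\Delta|\one\{f\Delta<0\}\bigr],\qquad \cD=\E\tau .
\]
Since $|\Delta|$ is exponential with mean one, $\cE\le y+\cL/y$ for every $y>0$. Hence
\begin{equation}\label{eq:EL}
\cE\le2\sqrt{\cL}.
\end{equation}
The \emph{regret} is $\E\max\{N_+,N_-\}$ minus the expected sum of the voters' payoffs, net of voting costs and excluding transfers. Throughout, $C$ denotes a universal constant whose value may change from line to line.

\section{The Frontier and a Rule That Attains It}\label{sec:main}

We first bound what any mechanism can achieve, and then show that a majority-quorum rule achieves it.

\subsection{Limits on All Mechanisms}

\begin{theorem}\label{thm:budget}
In every equilibrium of every mechanism,
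\[
\cG+\cL=\tfrac12 .
\]
In particular, the expected total cost of participation is at most $\frac12$. The regret differs from $\theta\cL$ by at most $\frac12$. The probability of departing from the realized majority, with ties broken by a coin, differs from $\cE$ by at most $\theta^{-1/2}$.
\end{theorem}
\begin{proof}See Appendix~\ref{app:budget}.\end{proof}

If all costs are at least $\cmin$, no mechanism has expected turnout above $1/(2\cmin)$, however large the electorate. The identity also shows that threats of bad decisions cannot enlarge the budget: any increase in $\cL$ reduces total incentives one for one. The last two statements let us use $\cL$ for utilitarian welfare, and $\cE$ for the objective of matching the majority.

\begin{theorem}\label{thm:lower}
Let $x\in(0,1]$. If an equilibrium of some mechanism has $\cE\le10^{-5}x$, then
\[
\theta x^2H(x)\ge1\qquad\text{and}\qquad \cD\ge\frac1{4\,\theta xH(x)} .
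\]
If the mechanism is simultaneous, then moreover
\[
\theta x^2H(x^2)\ge1\qquad\text{and}\qquad \cD\ge\frac1{\theta x^2H(x^2)} .
\]
\end{theorem}
\begin{proof}See Appendix~\ref{app:lower}.\end{proof}

Resolving a margin of order $x$ takes about $x^{-2}$ votes. Such a margin has probability of order $x$, so expected turnout is at least of order $1/x$. The budget then pays only for voters whose cost is of order $x$ or less, and these are reached at a rate of order $\theta H(x)$. A simultaneous mechanism must collect $x^{-2}$ votes whether or not the race is close, so it can only afford costs of order $x^2$.

\subsection{The Square-Root Rule}

\begin{definition}\label{def:rule}
The \emph{square-root rule} with deadline $T\in(0,1]$ checks the tally at the dates $t_j=2^{-j}T$, $j=\dots,2,1,0$. While the vote is running, each voter is privately offered a ballot when she is reached. She must use it at once or forfeit it, and she is told neither the tally nor the time elapsed. The vote closes at the first date $t_j$ at which the numbers of ayes and nays satisfy
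\begin{equation}\label{eq:rule}
\bigl|\sqrt{s_+}-\sqrt{s_-}\bigr|\ge3\sqrt j .
\end{equation}
The leading alternative is implemented, and a tie at $T$ is broken by a fair coin. For $T=0$ the coin is tossed immediately.
\end{definition}

The closing date is well defined because the tally is empty at all sufficiently early checks. In terms of turnout $s=s_++s_-$ and lead $d=|s_+-s_-|$, condition \eqref{eq:rule} reads
\[
s\ge9j\qquad\text{and}\qquad d^2\ge9j\,(2s-9j).
\]
It combines a quorum with a supermajority requirement, and both vanish at the deadline. The rule uses no transfers and does not refer to $\theta$ or $H$.

\begin{theorem}\label{thm:rule}
For all $\theta$, $H$ and $T>0$, the square-root rule has an equilibrium, and all ballots cast in any equilibrium are sincere. If $x\in(0,1]$ satisfies $\theta Tx^2H(x)\ge1$, then every equilibrium has
\[
\cL\le Cx^2\qquad\text{and}\qquad\cD\le CTx .
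\]
If in addition $x\le1/C$, then in every equilibrium supporters and opponents use their ballots with exactly the same probability.
\end{theorem}
\begin{proof}See Appendix~\ref{app:rule}.\end{proof}

Suppose that each side would cast $n$ ballots in expectation if the vote ran to the deadline. Because the rule usually closes early, expected turnout is only of order $\sqrt n$. The budget is shared among those who vote, so an invited voter gains an amount of order $n^{-1/2}$. In a simultaneous vote of comparable accuracy she would gain $n^{-1}$.

Early closing also enforces symmetry. If supporters participated more readily, they would cast more of the ballots, while the two sides would still receive almost equal shares of the budget. Each supporter would then gain less from voting than each opponent, which is incompatible with their higher participation.

\begin{corollary}\label{cor:main}
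Fix $\theta$ and $H$, and take any equilibrium of any mechanism, with performance $(\cE,\cL,\cD)$. There is a deadline $T\in[0,1]$ at which every equilibrium of the square-root rule has performance $(\cE',\cL',\cD')$ with
\[
\cE'\le C\cE,\qquad \cL'\le C\cL,\qquad \cD'\le C\cD .
\]
The first two inequalities also hold at $T=1$.
\end{corollary}
\begin{proof}See Appendix~\ref{app:cor}.\end{proof}

Whatever weight the planner places on delay, she therefore loses at most a constant factor by using the square-root rule and choosing only its deadline. If she cares only about accuracy, she needs to know neither $\theta$ nor $H$. Table~\ref{tab:rates} gives two examples. The entries for simultaneous mechanisms are attained by ordinary voluntary majority voting (Appendix~\ref{app:cor}).

\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\hline
Costs & Simultaneous mechanisms & All mechanisms\\
\hline
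Common cost $c\le\frac12$, with $\theta\ge c^{-2}$ & $c$ & $c^2$\\
Uniform on $[0,1]$ & $\theta^{-1/2}$ & $\theta^{-2/3}$\\
\hline
\end{tabular}
\caption{The least attainable loss $\cL$, up to universal constant factors.}
\label{tab:rates}
\end{table}

\section{Disclosure and Robustness}\label{sec:ext}

The square-root rule conceals both the tally and the time elapsed. These two kinds of secrecy differ greatly in value.

\subsection{A Public Tally}

Let $A_r\subseteq A$ be the set of types who would have participated by date $r$, with counts $s_\sigma(r)$ and exposures $a_\sigma(r)$. As in (M1), the play up to date $r$ is unchanged when the electorate is modified outside $A_r$.

\begin{definition}
An equilibrium of a mechanism without transfers is \emph{open} if ballots are cast one at a time, the exposures grow continuously from zero, and each voter knows the past paths of $s_\pm$ and $a_\pm$ when she acts.
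\end{definition}

Voters can compute the exposures in equilibrium whenever all invitations and ballots are public. The definition allows them to choose when to vote, and it allows the planner to poll the two sides at different rates.

\begin{theorem}\label{thm:open}
Suppose all costs are at least $\cmin\in(0,\frac12]$. For every $\theta$, every open equilibrium has
\[
\cL\ \ge\ \frac{\cmin}{C\log^2(1/\cmin)} .
\]
\end{theorem}
\begin{proof}See Appendix~\ref{app:open}.\end{proof}

Once the public record gives the trailing side a chance well below $\cmin$, voting is no longer worth its cost. The flow of evidence dries up while a doubt of roughly that size remains. Under the square-root rule, voters go on casting ballots in lopsided races because they cannot tell these from close ones.

\subsection{Public Dates and Other Priors}

Voters who know that they are early expect to matter little. The planner can compensate by giving their ballots more weight in the final count.

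\begin{proposition}\label{prop:dates}
Let $x\in(0,\frac12]$ and $T\in(0,1]$ satisfy $\theta Tx^2H(x)\ge1$. There is a mechanism without transfers in which voters observe the date but not the tally, and which has an equilibrium with $\cL\le Cx^2\log^3(1/x)$ and $\cD\le CTx\log(1/x)$.
\end{proposition}
\begin{proof}See Appendix~\ref{app:dates}.\end{proof}

The exponential prior makes Theorem~\ref{thm:budget} exact. The frontier does not depend on it, or on symmetry between the two sides.

\begin{proposition}\label{prop:prior}
Let $\xi$ have a positive, continuously differentiable density $\varphi$ on $[0,\infty)^2$ with $\varphi+|\nabla\varphi|\le Ke^{-(\xi_++\xi_-)/K}$ for some $K$. There is a constant $C_\varphi$ such that the following hold for all $\theta$, $H$ and $x\in(0,1]$.
\begin{enumerate}
\item[(i)] In every equilibrium of every mechanism, expected total cost is at most $C_\varphi$. If $\cE\le x/C_\varphi$, then $\theta x^2H(x)\ge1$ and $\cD\ge1/(C_\varphi\theta xH(x))$.
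\item[(ii)] If $\theta Tx^2H(x)\ge1$, then the square-root rule with suitably rationed ballots has an equilibrium with $\cL\le C_\varphi x^2$ and $\cD\le C_\varphi Tx$.
\end{enumerate}
\end{proposition}
\begin{proof}See Appendix~\ref{app:prior}.\end{proof}

Unlike Theorem~\ref{thm:rule}, these two constructions use knowledge of the environment, and they guarantee only one good equilibrium.

\section{Discussion and Conclusion}\label{sec:end}

When votes arrive exogenously, closing early saves time at some cost in accuracy. When they must be elicited, closing early also raises the return to voting, and it can improve speed and accuracy together. A sealed majority-quorum rule captures this improvement to within a constant factor of any mechanism.

Two assumptions are essential. The first is that participation is not subsidized, since outside payments add directly to the budget. The second is that the size of the electorate is uncertain. A planner who knew it could threaten to implement the minority's choice if anyone abstained. Under the uniform prior, a voter in a large electorate agrees with the majority with probability close to $3/4$, so this threat would sustain full turnout at any common cost below $1/2$.

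Several questions remain. Our constants are large and have not been optimized, so the results identify orders of magnitude rather than the best rule for a small body. Theorem~\ref{thm:open} does not cover mechanisms that publish results between large batches of simultaneous votes. Finally, our voters know their own preferences, and the frontier may change if they must first pay to learn them.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Al-Najjar, N. and Smorodinsky, R. (2000). Pivotal players and the characterization of influence. \emph{Journal of Economic Theory} 92.

Bhatt, B. N., Gehrlein, J. and Valkanova, K. (2026). Optimal dynamic majority-quorum rules: Theory and evidence. arXiv:2610.14391.

Bognar, K., B\"orgers, T. and Meyer-ter-Vehn, M. (2015). An optimal voting procedure when voting is costly. \emph{Journal of Economic Theory} 159.

B\"orgers, T. (2004). Costly voting. \emph{American Economic Review} 94.

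Chernoff, H. (1961). Sequential tests for the mean of a normal distribution. \emph{Proceedings of the Fourth Berkeley Symposium} 1.

Daley, D. and Vere-Jones, D. (2003). \emph{An Introduction to the Theory of Point Processes}, Vol.~I, 2nd ed. Springer.

Gersbach, H., Mamageishvili, A. and Tejada, O. (2021). The effect of handicaps on turnout for large electorates with an application to assessment voting. \emph{Journal of Economic Theory} 195. See also arXiv:1712.05470.

Gershkov, A. and Szentes, B. (2009). Optimal voting schemes with costly information acquisition. \emph{Journal of Economic Theory} 144.

Ghalme, G. and Meir, R. (2024). Condorcet's jury theorem with abstention. arXiv:2408.00317.

Good, I. J. and Mayer, L. (1975). Estimating the efficacy of a vote. \emph{Behavioral Science} 20.

Gr\"uner, H. P. and Tr\"oger, T. (2019). Linear voting rules. \emph{Econometrica} 87.

Lai, T. L. (1988). Nearly optimal sequential tests of composite hypotheses. \emph{Annals of Statistics} 16.

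Last, G., Peccati, G. and Yogeshwaran, D. (2021). Phase transitions and noise sensitivity on the Poisson space via stopping sets and decision trees. arXiv:2101.07180.

Last, G. and Penrose, M. (2017). \emph{Lectures on the Poisson Process}. Cambridge University Press.

Ledyard, J. (1984). The pure theory of large two-candidate elections. \emph{Public Choice} 44.

Myatt, D. (2015). A theory of voter turnout. Working paper, London Business School.

Myerson, R. (1998). Population uncertainty and Poisson games. \emph{International Journal of Game Theory} 27.

Palfrey, T. and Rosenthal, H. (1985). Voter participation and strategic uncertainty. \emph{American Political Science Review} 79.

Straffin, P. (1977). Homogeneity, independence, and power indices. \emph{Public Choice} 30.

Yaish, A., Abramova, S. and B\"ohme, R. (2024). Strategic vote timing in online elections with public tallies. arXiv:2402.09776.

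Zuyev, S. (1999). Stopping sets: Gamma-type results and hitting properties. \emph{Advances in Applied Probability} 31.
\par}

\appendix
\section*{Appendix: Proofs}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{A.\arabic{subsection}}

We use the Mecke formula (Last and Penrose, 2017, Chapter~4). For a Poisson process $\omega$ with finite diffuse intensity $\Lambda$ and any $\psi\ge0$,
\[
\E\sum_{\eta\subseteq\omega,\ |\eta|=k}\psi(\eta,\omega\setminus\eta)=\frac1{k!}\,\E\int\psi(\{z_1,\dots,z_k\},\omega)\,\Lambda(dz_1)\cdots\Lambda(dz_k).
\]
We always apply it conditionally on $(\xi,\zeta)$.

\subsection{Proof of Lemma~\ref{lem:lik}}\label{app:lik}

By (M1), a subset $\eta\subseteq\omega$ equals $\omega\cap A(\omega)$ if and only if $\eta\subseteq A(\eta)$ and $(\omega\setminus\eta)\cap A(\eta)=\emptyset$. Indeed, either condition implies $A(\eta)=A(\omega)$. By the Mecke formula, given $\zeta$, the set of participants therefore has density
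\[
\one\{\eta\subseteq A(\eta)\}\prod_\sigma(\theta\xi_\sigma)^{s_\sigma(\eta)}e^{-\theta\xi_\sigma a_\sigma(\eta)}
\]
with respect to $\sum_k\nu^k/k!$. This gives the likelihood and the posterior.

Next let $z\in\omega$. If $z$ lies outside either $A(\omega)$ or $A(\omega\setminus z)$, these two sets coincide by (M1). Hence $z\in A(\omega)$ if and only if $z\in A(\omega\setminus z)$, and the Mecke formula with $k=1$ gives the last assertion. \qed

\subsection{Proof of Theorem~\ref{thm:budget}}\label{app:budget}

Since $\E[\xi_\sigma\mid\omega,\zeta]=(1+N_\sigma)/(1+\theta)$, we have
\begin{equation}\label{eq:post}
\E[N_\sigma f]=\E\bigl[\bigl((1+\theta)\xi_\sigma-1\bigr)f\bigr].
\end{equation}
By the Mecke formula, the sum of $f(\omega\setminus z)$ over the voters of side $\sigma$ has expectation $\theta\,\E[\xi_\sigma f]$. As $\one\{f=\sigma\}=(1+\sigma f)/2$, side $\sigma$ contributes
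\begin{equation}\label{eq:side}
\cG_\sigma=\frac\sigma2\,\E[(\xi_\sigma-1)f]
\end{equation}
to $\cG$. Adding the two sides gives $\cG=\frac12\E[\Delta f]=\frac12(\E|\Delta|-2\cL)=\frac12-\cL$.

For independent geometric variables with mean $\theta$, $\E|N_+-N_-|=2\theta(1+\theta)/(1+2\theta)$. By \eqref{eq:post}, $\E[(N_+-N_-)f]=(1+\theta)(1-2\cL)$. Therefore
\begin{equation}\label{eq:regret}
\E\bigl[\max\{N_+,N_-\}-N_f\bigr]=(1+\theta)\Bigl(\cL-\frac1{2+4\theta}\Bigr).
\end{equation}
The regret adds to this an expected cost between $0$ and $\frac12-\cL$, so it lies within $\frac12$ of $\theta\cL$.

Identity \eqref{eq:regret} holds for any function $f$ of $(\omega,\zeta)$. Applied to the realized majority, it gives a normalized loss of $1/(2+4\theta)$. By \eqref{eq:EL}, the realized majority differs from $\sgn\Delta$ with probability at most $\theta^{-1/2}$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

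Put $w=x/300$ and $B=\{\xi:1\le\xi_-\le2,\ 0<\Delta\le w\}$. Let $\langle\cdot\rangle$ denote expectation when $\xi$ is uniform on $B$. The set $B$ has area $w$, and the prior density is at least $e^{-5}>1/150$ on $B$ and on its mirror image. In particular $\E Y\ge(w/150)\langle Y\rangle$ for all $Y\ge0$.

\paragraph{Step 1: Accuracy requires exposure.}
For $\xi\in B$ let $\xi'=(\xi_-,\xi_+)$. By Lemma~\ref{lem:lik}, the Kullback--Leibler divergence between the laws of the record under $\xi$ and $\xi'$ is
\[
\theta\sum_\sigma\E_\xi[a_\sigma]\Bigl(\xi_\sigma\log\frac{\xi_\sigma}{\xi'_\sigma}-\xi_\sigma+\xi'_\sigma\Bigr)\le\theta w^2\,\E_\xi[a_++a_-].
\]
Here we used $p\log(p/q)-p+q\le(p-q)^2/q$. Pinsker's inequality gives
\[
P_\xi(f=-1)+P_{\xi'}(f=+1)\ge1-\sqrt{\theta w^2\,\E_\xi[a_++a_-]/2}.
\]
The average of the left side over $B$ is at most $150\,\cE/w\le\frac12$. By Jensen's inequality,
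\begin{equation}\label{eq:need}
\theta\langle a_++a_-\rangle\ge\frac1{2w^2}.
\end{equation}

\paragraph{Step 2: Costly exposure is limited by the budget.}
For $y>0$ let $a^y=\nu(A\cap\{c>y\})$. By (M2),
\begin{equation}\label{eq:split}
a_++a_-\le2H(y)\min\{\tau,1\}+a^y .
\end{equation}
By Lemma~\ref{lem:lik}, the expected cost at any $\xi\in B$ is at least $y\theta\,\E_\xi a^y$. Theorem~\ref{thm:budget} thus gives $\theta\langle a^y\rangle\le75/(yw)$, which equals $1/(4w^2)$ at $y=x$. From \eqref{eq:need} and \eqref{eq:split},
\[
\theta H(x)\,\langle\min\{\tau,1\}\rangle\ge\frac1{8w^2}.
\]
This implies $\theta x^2H(x)\ge1$, and
\[
\cD\ge\frac w{150}\cdot\frac1{8w^2\theta H(x)}=\frac1{4\theta xH(x)}.
\]

\paragraph{Step 3: Simultaneous mechanisms.}
Now $A$ and $\tau$ are independent of $\xi$, so the expected cost is at least $y\theta\,\E a^y=y\theta\langle a^y\rangle$. Taking $y=2w^2\le x^2$ again gives $\theta\langle a^y\rangle\le1/(4w^2)$. Hence $\theta H(x^2)\,\E\min\{\tau,1\}\ge1/(8w^2)\ge1/x^2$, which gives both remaining claims. \qed

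\subsection{Proof of Theorem~\ref{thm:rule}}\label{app:rule}

Step~1 reduces an equilibrium to two participation rates. Step~2 bounds errors and duration at arbitrary rates, and Step~3 bounds the gain from voting. Step~4 shows that the rates can differ only if few votes are cast. Step~5 combines these facts.

\paragraph{Step 1: Equilibrium conditions.}
An additional aye raises $\sqrt{s_+}-\sqrt{s_-}$ at all later checks, so it never turns an acceptance into a rejection. The symmetric statement holds for nays. Since costs are positive, an insincere ballot is strictly worse than abstention.

Call a voter \emph{willing} if she would use a ballot when offered one. Let $h_\sigma$ be the probability that a voter of side $\sigma$ is willing, and put $n_\sigma=\theta Th_\sigma$ and $\mu_\sigma=n_\sigma\xi_\sigma$. Rescale time so that the deadline is $1$. Because voters do not observe dates, willing voters arrive, given $\xi$, as independent Poisson processes with rates $\mu_\pm$. Define
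\[
e(\mu)=P\bigl(f\cdot(\mu_+-\mu_-)<0\mid\mu\bigr),\qquad v(\mu)=\E[\tau/T\mid\mu].
\]
Both functions are symmetric in $\mu_+$ and $\mu_-$.

A voter of side $\sigma$ is offered a ballot with probability $q_\sigma=\E[\xi_\sigma v]>0$. Let $\gamma_\sigma$ be the increase in the probability of her preferred outcome from being willing. Given an offer, her gain from voting is $g_\sigma=\gamma_\sigma/q_\sigma$. The rates are those of an equilibrium if and only if
\begin{equation}\label{eq:eqm}
H(g_\sigma-)\le h_\sigma\le H(g_\sigma),\qquad\sigma=\pm,
\end{equation}
where $H(g-)$ is the left limit. When $h_+=h_-=h$, the common gain $g(h)$ is continuous in $h$. Kakutani's theorem, applied to $h\mapsto[H(g(h)-),H(g(h))]$, gives existence.

We record two facts about $\gamma_\sigma$:
\begin{equation}\label{eq:gamma}
n_\sigma\gamma_\sigma=\cG_\sigma=\frac\sigma2\E[(\xi_\sigma-1)f],\qquad
\gamma_\sigma\ge\tfrac12\E[\xi_\sigma e^{-\mu_+-\mu_-}]=\frac1{2(1+n_\sigma)^2(1+n_{-\sigma})}.
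\end{equation}
The first is \eqref{eq:side}. The second holds because a sincere ballot never hurts, and gains $\frac12$ when nobody else is willing.

From now on, assume by symmetry that $n:=n_+\ge m:=n_-$.

\paragraph{Step 2: Errors and duration.}
If $X$ is Poisson with mean $\lambda$, each of the events $\pm(\sqrt X-\sqrt\lambda)\ge y$ has probability at most $\exp(-y^2)$, for $y\ge0$. This follows from the Chernoff bound and the inequality $k\log(k/\lambda)-k+\lambda\ge(\sqrt k-\sqrt\lambda)^2$.

Let $Z_j$ be $\sqrt{s_+}-\sqrt{s_-}$ computed from all willing voters up to check $j$. Then $Z_j$ deviates from $2^{-j/2}(\sqrt{\mu_+}-\sqrt{\mu_-})$ by $y$ or more in a given direction with probability at most $2\exp(-y^2/4)$. Put $\delta=|\sqrt{\mu_+}-\sqrt{\mu_-}|$. An error requires some $Z_j$ to reach the wrong threshold, so
\[
e(\mu)\le\bar e(\delta):=2\sum_{j\ge0}\exp\bigl(-9j/4-2^{-j}\delta^2/4\bigr).
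\]
Since $4\exp(-9/4)<1$, we have $\int_0^\infty(1+\delta^3)\bar e(\delta)\,d\delta<\infty$. Likewise, for $j\ge1$,
\begin{equation}\label{eq:vj}
P(\tau>t_j\mid\mu)\le\bar v_j(\delta):=2\exp\bigl(-(2^{-j/2}\delta-3\sqrt j)_+^2/4\bigr),\qquad\int_0^\infty\bar v_j\le C2^{j/2}\sqrt j .
\end{equation}
Thus $v\le\sum_{j\ge1}2^{-j}\bar v_j(\delta)$, and this sum is integrable in $\delta$.

For $n>0$, the variable $\sqrt{\mu_+}$ has density $(2y/n)\exp(-y^2/n)\le\min\{2y/n,\ n^{-1/2}\}$. We integrate over it with $\mu_-$ fixed, using $y\le\sqrt{\mu_-}+\delta$ and $|\mu_+-\mu_-|\le\delta(2\sqrt{\mu_-}+\delta)$. This gives
\begin{equation}\label{eq:three}
\E[v\mid\xi_-]\le\frac C{\sqrt n},\qquad
\E[e\mid\xi_-]\le\frac{C(1+\sqrt{\mu_-})}n,\qquad
\E\bigl[|\mu_+-\mu_-|\,e\mid\xi_-\bigr]\le\frac{C(1+\mu_-)}n .
\end{equation}

\paragraph{Step 3: The gain from voting.}
We claim that
\begin{equation}\label{eq:gain}
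g_-\ge\frac1{C\sqrt{1+n}} .
\end{equation}
By \eqref{eq:three} and $q_-\le1$, we have $q_-\le C/\sqrt{1+n}$. It therefore suffices to prove $\gamma_-\ge1/(C(1+n))$.

For $m>0$, let $f_0=\sgn(\mu_+-\mu_-)$, so that $\E[f\mid\mu]=(1-2e)f_0$. Direct integration gives
\begin{equation}\label{eq:ideal}
\tfrac12\E[(\xi_+-1)f_0]=\tfrac12\E[(1-\xi_-)f_0]=\frac{nm}{(n+m)^2}.
\end{equation}
By \eqref{eq:gamma} and \eqref{eq:three},
\[
m\gamma_-\ge\frac m{4n}-\E\bigl[|1-\xi_-|\,e\bigr]\ge\frac m{4n}-\frac{C(1+\sqrt m)}n .
\]
This yields $\gamma_-\ge1/(8n)$ once $m$ exceeds a universal constant. For smaller $m$, including $m=0$, the second part of \eqref{eq:gamma} gives the required bound.

\paragraph{Step 4: Unequal rates are bounded.}
Consider an equilibrium with $n>m$ and $n\ge2$, and put $\eta=1-m/n>0$. By \eqref{eq:eqm}, $h_+>h_-$ forces $g_+\ge g_-$. Let $S_\sigma=\E[\mu_\sigma v]$ be the expected turnout of side $\sigma$. Since $\cG_\sigma=g_\sigma S_\sigma$,
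\begin{equation}\label{eq:asym}
g_-\,(S_+-S_-)\le\cG_+-\cG_- .
\end{equation}
We show that $S_+-S_-\ge\eta/C$ and $\cG_+-\cG_-\le C\eta/n$.

On $\{\mu_+>\mu_-\}$ put $y=\eta(\mu_+-\mu_-)/m$, with $y=\infty$ if $m=0$. For $m>0$, interchanging $\mu_+$ and $\mu_-$ increases $X:=\xi_++\xi_-=\mu_+/n+\mu_-/m$ by $y$, and so multiplies the density of $\mu$ by $\exp(-y)$. Hence
\[
S_+-S_-=\E\bigl[(\mu_+-\mu_-)\,v\,(1-\exp(-y));\ \mu_+>\mu_-\bigr],
\]
and this formula is also valid for $m=0$. The vote cannot close early before a ballot is cast, so $v\ge1/(1+\mu_++\mu_-)$. On the event $\{\xi_+\ge2,\ \xi_-\le1\}$ we have $\mu_+-\mu_-\ge\mu_+/2\ge m$ and $1+\mu_++\mu_-\le2\mu_+$. The integrand is therefore at least $\eta/8$ on this event, which proves $S_+-S_-\ge\eta/C$.

If $m\ge1$, then \eqref{eq:gamma}, \eqref{eq:ideal} and the same interchange give
\[
\cG_+-\cG_-=-\E[(X-2)\,e\,f_0]
=\E\bigl[e\cdot\bigl((X+y-2)\exp(-y)-(X-2)\bigr);\ \mu_+>\mu_-\bigr].
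\]
The factor multiplying $e$ equals $(2-X)(1-\exp(-y))+y\exp(-y)\le3y$. By \eqref{eq:three},
\[
\cG_+-\cG_-\le\frac{3\eta}m\cdot\frac{C(1+m)}n\le\frac{C\eta}n .
\]
If $m<1$, then $\eta\ge\frac12$, and
\[
\cG_+-\cG_-\le\cG_+=\E\bigl[(1-\xi_+)\one\{f=-1\}\bigr]\le P(f=-1)\le\frac m{n+m}+\E e\le\frac{C\eta}n .
\]
In both cases \eqref{eq:asym} gives $g_-\le C/n$. Together with \eqref{eq:gain}, this bounds $n$ by a universal constant.

\paragraph{Step 5: Conclusion.}
Suppose $\theta Tx^2H(x)\ge1$. If $g_->x$, then \eqref{eq:eqm} gives $n\ge m\ge\theta TH(x)\ge x^{-2}$. If $g_-\le x$, then \eqref{eq:gain} applies. In either case $1+n\ge1/(Cx^2)$.

For $x$ below a universal constant, Step~4 therefore gives $n=m$. Then $\mu=n\xi$, and \eqref{eq:three} yields
\[
\cL=\frac{\E[|\mu_+-\mu_-|\,e]}n\le\frac Cn\le Cx^2,\qquad\cD=T\,\E v\le\frac{CT}{\sqrt n}\le CTx .
\]
For larger $x$ the bounds follow from $\cL\le1$ and $\cD\le T$. \qed

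\subsection{Proof of Corollary~\ref{cor:main}}\label{app:cor}

Put $x=10^5\cE$, which is positive because \eqref{eq:regret} implies $\cL>0$. If $x>1$, take $T=0$. Then $\cD'=0$, and $\cL'\le1\le C\cE^2$ at this or any other deadline.

If $x\le1$, Theorem~\ref{thm:lower} shows that $T=1/(\theta x^2H(x))$ is at most one and satisfies $Tx\le4\cD$. Theorem~\ref{thm:rule} gives $\cD'\le C\cD$ and $\cL'\le C\cE^2$, and the latter also holds at $T=1$. In both cases \eqref{eq:EL} turns $\cL'\le C\cE^2$ into $\cE'\le C\cE$ and $\cL'\le C\cL$. \qed

\medskip
In Table~\ref{tab:rates}, the lower bounds follow from Theorem~\ref{thm:lower} and \eqref{eq:EL}, and the upper bounds in the last column follow from Theorem~\ref{thm:rule}. For the middle column, consider voluntary majority voting with $n$ expected ballots per side. Identity \eqref{eq:regret}, with $n$ in place of $\theta$, gives $\cL=1/(2+4n)$. The gain per ballot is then $(\frac12-\cL)/(2n)=\cL$. In the symmetric equilibrium the loss thus equals the cutoff cost. This is $c$ under a common cost, and it solves $\cL(2+4\theta\cL)=1$ under uniform costs.

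\subsection{Proof of Theorem~\ref{thm:open}}\label{app:open}

We may assume that $\cmin$ is below a small universal constant, since a lower bound on costs can always be decreased. Put
\[
L=\log(1/\cmin),\qquad K=C_1L,\qquad\beta=\varepsilon\cmin/L,
\]
where the universal constants $C_1$ (large) and $\varepsilon$ (small) are chosen below. We must show that $\cL\ge\beta/(CK)$, so assume $\cL\le\beta/K$.

The \emph{state} at date $r$ consists of the shapes $\alpha_\sigma=1+s_\sigma(r)$ and the rates $b_\sigma=1+\theta a_\sigma(r)$. Lemma~\ref{lem:lik} applies to $A_r$, also when $r$ is a stopping time. It shows that the state gives the posterior of $\xi$, and that given $\xi$ the count $s_\sigma(r)$ has the continuous compensator $\theta\xi_\sigma a_\sigma(r)$. We use the time-change theorem: a simple counting process with a continuous compensator is a unit Poisson process evaluated at that compensator, on an enlarged space if necessary (Daley and Vere-Jones, 2003, Section~7.4).

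Let $U_r$ be the posterior probability of $J=\{\Delta\le1/K\}$, so that $U_0\ge\frac12$. Let $\rho$ be the first date $r\le\tau$ with $U_r\le\beta$, and set $\rho=\infty$ if there is none.

\paragraph{Step 1: Voting almost ceases at $\rho$.}
By the definition of $\rho$ and the assumption on $\cL$,
\[
\pi:=P(\rho<\infty,\ f=-1)\le\beta+K\cL\le2\beta .
\]
Let $V$ be the event that a ballot is cast after $\rho$. Let $\rho'$ be the date of the first such ballot, or $\tau$ if there is none. Put $A'=A_{\rho'}\setminus A_\rho$, taken to be empty if $\rho=\infty$, and let $W=\int_{A'}\theta\xi_\sigma\,d\nu$. By the time-change theorem, $P(W>y)\le\exp(-y)$.

A voter can deviate by withdrawing for good whenever she would be the first to vote after $\rho$. This changes the outcome only if $f(\omega)$ or $f(\omega\setminus z)$ equals $-1$. Summing over voters the condition that the deviation is unprofitable gives
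\[
\cmin\,P(V)\le\pi+\E\sum_{z\in\omega\cap A'(\omega)}\one\{f(\omega\setminus z)=-1\}\le\pi+\E\bigl[W\one\{f=-1\}\bigr]\le\pi\Bigl(2+\log\frac1\pi\Bigr).
\]
The second inequality uses the Mecke formula and the fact that $z\in\omega\cap A'(\omega)$ implies $z\in A'(\omega\setminus z)$, because removing $z$ does not alter the play before she acts. The third uses the exponential tail of $W$. Hence $P(V)\le3\varepsilon$ for small $\cmin$.

\paragraph{Step 2: The state at the close.}
Write $s_\sigma(r)=\Pi_\sigma(\theta a_\sigma(r))$, where $\Pi_\sigma$ is, given $\xi$, a Poisson process with rate $\xi_\sigma$. By the strong law of large numbers, there are universal constants $C_0\ge1$ and $p_0>0$ such that the following event $\Omega_0$ has probability at least $p_0$:
\begin{itemize}
\item $\xi\in[5,6]\times[1,2]$;
\item for both sides and all $y\ge0$, the ratio $(1+\Pi_\sigma(y))/(1+y)$ lies in $[1/C_0,C_0]$;
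\item this ratio is within $\frac12$ of $\xi_\sigma$ whenever $\Pi_\sigma(y)\ge C_0$.
\end{itemize}
Call a state \emph{regular} if both posterior means $\alpha_\sigma/b_\sigma$ lie in $[1/C_0,C_0]$. On $\Omega_0$ all states visited, and their left limits, are regular.

Take $\varepsilon=p_0/18$ and $C_2=\log(6/p_0)$. Since $P(\Omega_0,\ f=-1)\le\cL\le p_0/6$ for small $\cmin$, the event
\[
\Omega_1=\Omega_0\cap\{f=+1\}\cap V^c\cap\{W\le C_2\}
\]
has probability at least $p_0/2$.

On $\Omega_1$, consider the state just before $\rho$, or the final state if $\rho=\infty$. It gives $J$ probability at least $\beta$. It also has $\min_\sigma\alpha_\sigma<K$. Otherwise the posterior means would be at least $4.5$ and at most $2.5$, while $J$ requires $\xi_+\le4$ or $\xi_-\ge3$. The Chernoff bound for Gamma variables would then give $J$ probability at most $2\exp(-K/C)$, which is below $\beta$ if $C_1$ is large.

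The final state arises from this state by at most one ballot, cast at $\rho$, and by an increase of at most $C_2$ in each rate. The latter holds because $W\le C_2$ and $\xi_\sigma\ge1$.

\paragraph{Step 3: Restriction to a compact set.}
In this step probabilities refer to the posterior in a regular state. We show that $Q=[R^{-2},2R]^2$ satisfies $P(Q\mid J)\ge\frac12$ for $R=16C_0$.

On $[0,1/(2C_0)]$, each marginal density is increasing if its shape is at least two, and varies by a factor of less than two if its shape is one. Therefore
\[
P(\xi_\sigma\le y)\le2(y/y')\,P(\xi_\sigma\le y')\qquad\text{for }0<y\le y'\le1/(2C_0).
\]
The event $J$ is decreasing in $\xi_+$ and increasing in $\xi_-$, and the coordinates are independent. Hence
\[
P(\xi_+>R\mid J)\le P(\xi_+>R)\le\frac{C_0}R,\qquad P(\xi_-<1/R\mid J)\le P(\xi_-<1/R)\le\frac{4C_0}R .
\]
Given $J$ and a value $\xi_-\ge1/R$, the probability that $\xi_+<R^{-2}$ is at most $P(\xi_+<R^{-2})/P(\xi_+\le1/R)\le2/R$. Given $J$ and a value $\xi_+\le R$, the probability that $\xi_->2R$ is at most $P(\xi_->2R)/P(\xi_->R)$. By log-concavity of the Gamma tail, this ratio is at most $P(\xi_->R)\le C_0/R$. The four bounds add up to at most $\frac12$.

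\paragraph{Step 4: The remaining doubt.}
On $\Omega_1$, the state of Step~2 gives $J\cap Q$ probability at least $\beta/2$. A ballot from side $\sigma$ multiplies the posterior density by $\xi_\sigma b_\sigma/\alpha_\sigma$. The increase in the rates multiplies it by at least $\exp(-C_2(\xi_++\xi_-))$. Both factors are bounded below on $Q$, so the final posterior gives $J\cap Q$ probability at least $\beta/C$.

In the final state one coordinate has shape at most $K+1$ and rate at most $C_0(K+1)$. Its log-density thus has slope at most $CK$ in absolute value on $[R^{-2}/2,3R]$. Translate that coordinate by $2/K$ in the direction that lowers $\Delta$. This maps $J\cap Q$ into $\{\Delta\le-1/K\}$ and changes the density by a bounded factor. The final posterior probability of $\{\Delta\le-1/K\}$ is therefore at least $\beta/C$.

The event that this bound holds and $f=+1$ is determined by the record, and it contains $\Omega_1$. Conditioning on the record gives
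\[
\cL\ge\frac{p_0}2\cdot\frac\beta C\cdot\frac1K ,
\]
as required. \qed

\subsection{Proof of Proposition~\ref{prop:dates}}\label{app:dates}

We may assume that $x$ is small. Put $n=\varepsilon/(x\log(1/x))^2$ for a small universal constant $\varepsilon$, so that $n\le\theta TH(x)$. Rescale time and use the notation of Appendix~\ref{app:rule}.

Keep the early checks of the square-root rule, and change only the decision at the deadline. Give a ballot cast at date $t$ the weight $w(t)=(1+nt)^{-1/2}$, and let $Y$ be the weighted number of ayes minus nays. Accept with probability $\frac12+Y/M$, truncated to $[0,1]$, where $M$ is a large constant multiple of $\sqrt{\log n}$. The rule remains monotone, so ballots are sincere.

Suppose that ballots arrive at the constant rates $n\xi_\pm$, and compute $Y$ from all arrivals up to the deadline. Given $\xi$, and with $X=\xi_++\xi_-$, the mean of $Y$ has the sign of $\Delta$, and
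\[
\tfrac12\sqrt n\,|\Delta|\le|\E_\xi Y|\le2\sqrt n\,|\Delta|,\qquad \operatorname{Var}_\xi Y=X\log(1+n).
\]

\paragraph{Incentives.}
A voter assigns probability at least $1/(C\sqrt n)$ to the event $\{\xi\in[1,2]^2,\ \delta\le0.1\}$. On this event the vote closes early with probability at most $4\sum_{j\ge1}\exp(-2.1j)<0.6$. By Chebyshev's inequality, $|Y|\le M/2-1$ with probability at least $0.8$. If there is no early closing and $|Y|\le M/2-1$, an additional ballot at date $t$ raises the chance of its alternative by at least $w(t)/M$. The unconditional gain is thus at least $w(t)/(C\sqrt{n\log n})$.

By \eqref{eq:vj}, a voter assigns probability at most
\[
\min\{1,\ C2^{j/2}\sqrt{j/n}\}\le Cw(t)\sqrt{\log n}
\]
to the vote still running at $t\in(2^{-j},2^{1-j}]$. Her gain given an offer is therefore $g(t)\ge1/(C\sqrt n\log n)$, which exceeds $x$ if $\varepsilon$ is small. By symmetry it is the same for both sides.

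Now offer a ballot at date $t$ only with probability $n/(\theta TH(g(t)))\le1$. It is then an equilibrium to vote exactly when $c\le g(t)$, and this produces the assumed arrival rates.

\paragraph{Performance.}
By the bounds of Step~2 in Appendix~\ref{app:rule}, $\cD\le CT/\sqrt n$ and early decisions contribute at most $C/n$ to $\cL$. If $\sqrt n|\Delta|\ge2M$, a wrong decision at the deadline requires $|Y-\E_\xi Y|\ge\sqrt n|\Delta|/4$. Since $w\le1$, the fourth central moment of $Y$ is at most $C(1+X)^2\log^2n$. For every $\xi$, the probability of a wrong decision at the deadline is hence at most
\[
\min\Bigl\{1,\ \frac{C(1+X)^2\log^2n}{n^2\Delta^4}\Bigr\}.
\]
The pair $(\Delta,X)$ has density at most $\exp(-X)$. Multiplying by $|\Delta|$ and integrating gives $\cL\le C(\log n)/n$. Substituting the value of $n$ proves both bounds. \qed

\subsection{Proof of Proposition~\ref{prop:prior}}\label{app:prior}

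Constants in this proof may depend on $\varphi$. Let $F(\xi)=\E_\xi f$. Differentiating the Poisson likelihood gives $\xi_\sigma\partial_\sigma F=\E_\xi[(N_\sigma-\theta\xi_\sigma)f]$. The Mecke formula and integration by parts then replace \eqref{eq:side} by
\begin{equation}\label{eq:general}
\cG_\sigma=\frac\sigma2\int\xi_\sigma\varphi\,\partial_\sigma F\,d\xi=-\frac\sigma2\int F\,\partial_\sigma(\xi_\sigma\varphi)\,d\xi .
\end{equation}

\emph{Part (i).} Since $|F|\le1$, \eqref{eq:general} bounds $\cG$, and hence total cost, by a constant. Steps~1 and~2 of Appendix~\ref{app:lower} use the prior only through such a bound and a positive lower bound on the density over $[1,3]^2$. They therefore apply with $300$ and $10^5$ replaced by sufficiently large constants.

\emph{Part (ii).} We may assume that $x$ is small. Suppose that ballots arrive at the rescaled rates $n\xi_\pm$. The prior is dominated by a constant multiple of a product of exponential densities with mean $K$. The bounds \eqref{eq:three} thus give, for $n\ge1$,
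\[
\cL\le C/n,\qquad\cD\le CT/\sqrt n,\qquad q_\pm\le C/\sqrt n .
\]
As $n\to\infty$, $F\to\sgn\Delta$ almost everywhere. By \eqref{eq:general} and dominated convergence,
\[
n\gamma_\sigma=\cG_\sigma\longrightarrow\int_0^\infty y\,\varphi(y,y)\,dy>0,\qquad\sigma=\pm .
\]
Hence $g_\pm\ge1/(C\sqrt n)$ for large $n$. Take $n=\varepsilon/x^2$, with $\varepsilon\le1$ small enough that $g_\pm>x$.

Offer each voter who is reached a ballot for alternative $\sigma$ with probability $n/(\theta TH(g_\sigma))\le1$, independently for the two alternatives. A ballot for the other side is never worth using. It is therefore an equilibrium for a voter of side $\sigma$ to use her own side's ballot exactly when $c\le g_\sigma$, and this produces the assumed rates. \qed

\end{document}
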